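\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Phase Transition and Rectifiability for Loewner Chains\\ Driven by Finite Variation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the multiples $cA$ of an arbitrary continuous monotone driving function have a single phase transition: they generate simple curves below a critical value of $c$ and never above it. The critical value is given by the best constants in a weighted Hardy inequality. Below it, every driver whose increments are dominated by those of $cA$ generates a simple curve as well. Without monotonicity there need not be a single transition: the drivers of simple curves do not form a star-shaped set. We also prove that for every driver of finite variation, with or without a trace, harmonic measure on the hull is rectifiable and absolutely continuous with respect to length. This fails for a driver which has finite $p$-variation for all $p>1$.
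\end{abstract}

\section{Introduction and Results}

Loewner's differential equation associates a real function to each slit of a simply connected domain. Not every continuous function arises in this way, and the problem of recognizing those which do goes back to Loewner's paper of 1923; see \cite{PS} for a recent account. The best known answers take the form of a phase transition. The function $c\sqrt{1-t}$ corresponds to a slit exactly when $|c|<4$ \cite{LMR}, and $\sqrt\kappa$ times a Brownian motion does so exactly when $\kappa\le4$ \cite{RS}. In this article we locate the transition for every monotone function, and we describe what remains true of the hull for all functions of finite variation.

We first fix the notation, referring to \cite{Lawler} for background. Let $\HH$ be the upper half-plane and let $C_0[0,T]$ be the space of continuous real functions vanishing at $0$. For a \emph{driver} $U\in C_0[0,T]$, consider
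\begin{equation}\label{LDE}
\dot g_t(z)=\frac2{g_t(z)-U_t},\qquad g_0(z)=z .
\end{equation}
The point $z$ is \emph{swallowed at time $t$} if the solution exists on $[0,t)$ and $g_u(z)-U_u\to0$ as $u\uparrow t$. The points of $\HH$ not swallowed by time $t$ form a domain $H_t$, and $f_t=g_t^{-1}$ maps $\HH$ conformally onto $H_t$. We say that $U$ generates a \emph{trace} if there is a continuous $\gamma:[0,T]\to\overline\HH$ with $\gamma_0=0$ such that $H_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$ for all $t$. The trace is a \emph{slit} if it is injective and $\gamma_t\in\HH$ for $t>0$. We study the following questions.
\begin{enumerate}
\item Which bounds on the variation of $U$ force it to generate a slit?
\item If $U$ generates a slit, do all its smaller multiples?
\item What does finite variation alone say about the geometry of $\partial H_T$?
\end{enumerate}

Let us recall what is known. By Marshall--Rohde \cite{MR} and Lind \cite{Lind}, a driver of $1/2$-H\"older norm less than $4$ generates a slit. Our starting point is the work of Shekhar, Tran and Wang \cite{STW}. Writing $\Var_I U$ for the total variation on $I$, they proved that a driver of finite variation generates a slit provided that
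\[
\mbox{(C1):}\qquad \limsup_{s\to0+}\frac{\Var_{[t-s,t]}U}{\sqrt s}<2\quad\mbox{for all }t\in(0,T],
\]
and they obtained continuity of the trace in the driver within this class. Zhang and Zinsmeister \cite{ZZ} used the equation on the real line to give sharp conditions for simplicity in terms of the upper and lower limits of $|U_t-U_{t-s}|/\sqrt s$, assuming that a trace exists. The existence of the trace is a real issue even for monotone drivers, as an example of Lind \cite{Lind2} shows. Concerning the second question, Lind, Marshall and Rohde \cite{LMR} found a driver with no trace whose larger multiples have traces; those traces are not slits. Concerning the third, rectifiability of the trace is known under additional regularity assumptions \cite{FS,RTZ,STW}.

Let $A\in C_0[0,T]$ be nondecreasing. We say that $U$ is \emph{dominated} by $A$ if $|U_t-U_s|\le A_t-A_s$ for all $s\le t$. For $0<\eps\le t\le T$, put $\alpha_s=A_t-A_{t-s}$ and let $C_A(t,\eps)$ be the least constant $C$ such that
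\begin{equation}\label{hardy}
2\int_0^\eps h(s)\,ds\le C\int_0^\eps\Big(\int_s^\eps h(r)^2\,dr\Big)^{1/2}d\alpha_s
\qquad\mbox{for all }0\le h\in L^2[0,\eps],
\end{equation}
with $C_A(t,\eps)=\infty$ if there is none. Define
\[
c_A(t)=\inf_{0<\eps\le t}C_A(t,\eps),\qquad c_*(A)=\inf_{0<t\le T}c_A(t)\in[0,\infty].
\]
Our first main result is the following.

\begin{theorem}\label{main}
Let $A\in C_0[0,T]$ be nondecreasing and let $c>0$.
\begin{enumerate}
\item[(a)] If $c<c_A(t)$ for every $t\in(0,T]$, then every driver $U$ dominated by $cA$ generates a slit $\gamma$. Moreover, if drivers $U^n$ generate slits $\gamma^n$, converge uniformly to $U$ and satisfy $\sup_n\Var_{[0,T]}U^n<\infty$, then $\gamma^n\to\gamma$ uniformly.
\item[(b)] If $c>c_A(t)$ for some $t$, then $cA$ does not generate a slit.
\end{enumerate}
In particular, $cA$ generates a slit for all $c<c_*(A)$ and for no $c>c_*(A)$.
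\end{theorem}

This answers the first question, and the second for monotone drivers, apart from the single value $c=c_*(A)$, which we do not decide in general. (A monotone driver of a slit has $c_*\ge1$, so all its smaller multiples do generate slits.) No regularity of $A$ is assumed. Up to a factor of two, the threshold is determined by a \emph{lower} density.

\begin{corollary}\label{liminf}
Let $\ell(t)=\liminf_{s\to0+}(A_t-A_{t-s})/\sqrt s$. Then $2/\ell(t)\le c_A(t)\le4/\ell(t)$. Hence some positive multiple of $A$ generates a slit if and only if $\sup_t\ell(t)<\infty$. A driver $U$ of finite variation generates a slit whenever
\begin{equation}\label{C1weak}
\liminf_{s\to0+}\frac{\Var_{[t-s,t]}U}{\sqrt s}<2\quad\mbox{for all }t\in(0,T],
\end{equation}
and this is false if $<2$ is replaced by $\le2$.
\end{corollary}

The threshold can be computed for a natural random driver, no positive multiple of which is $1/2$-H\"older or satisfies (C1).

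\begin{corollary}\label{brownian}
Let $M_t=\max_{s\le t}B_s$, where $B$ is a standard Brownian motion. Then $c_*(M)=\sqrt{2\pi}$ almost surely.
\end{corollary}

For general drivers, the answer to the second question is negative.

\begin{theorem}\label{star}
There is an absolutely continuous driver $U$ which generates no trace, although $cU$ generates a slit for every $c\ge12$.
\end{theorem}

Our second main result concerns the third question. It needs no local condition, and it applies when $\partial H_T$ is not locally connected. It is an analogue of the theorem of F. and M. Riesz, with the variation of the driver in place of the length of the boundary.

\begin{theorem}\label{riesz}
Let $U\in C_0[0,T]$ have finite variation and put $\hat f(z)=f_T(z+U_T)$. There is a real signed measure $\mu$ on $\R$ with $\|\mu\|\le\Var_{[0,T]}U$ such that
\begin{equation}\label{cauchy}
\hat f(z)\hat f'(z)=z\exp\int_\R\frac{d\mu(x)}{z-x},\qquad z\in\HH .
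\end{equation}
Consequently, $f_T'$ has a finite nonzero nontangential limit almost everywhere. Harmonic measure of $H_T$ is carried by countably many rectifiable curves and is absolutely continuous with respect to one-dimensional Hausdorff measure.
\end{theorem}

An extension of the finite variation theory to drivers of finite $p$-variation is raised in \cite[Remark 1]{STW}. For Theorem \ref{riesz} there is none.

\begin{theorem}\label{pvar}
There is a continuous driver, of finite $p$-variation for every $p>1$, such that harmonic measure of $H_T$ gives positive mass to a set of zero length.
\end{theorem}

Here are two further examples for Theorem \ref{main}.
\begin{itemize}
\item Let $A_t=1-\sqrt{1-t}$ on $[0,1]$. At $t=1$ we have $\alpha_s=\sqrt s$, and \eqref{hardy} is the classical inequality \cite[Theorem 337]{HLP} with exponent $1/2$. Its sharp constant gives $c_*(A)=4$. The familiar constant $4$ of Loewner theory is thus a Hardy constant.
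\item Consider the drivers such that for every $t\in[1/n,T]$ there is $s\in(0,1/n)$ with $\Var_{[t-s,t]}U<\sqrt s/n$. They include all Lipschitz functions. By compactness they form an open set, both in $W^{1,p}$ for $1\le p<2$ and in the space of nondecreasing functions with the uniform norm. By \eqref{C1weak}, all multiples of a Baire generic element of any of these spaces generate slits.
\end{itemize}

We comment briefly on the proofs. As in \cite{STW}, we construct the trace from solutions of the reverse equation started at its singularity. Their uniqueness is proved in \cite{STW} by confining them to a cone, and no such confinement is available under our hypothesis. Instead, we combine any two distinct solutions into a subsolution of the \emph{real} equation, with an arbitrarily small loss in the constant. The real equation is in turn dual to \eqref{hardy}.

Section \ref{s:main} contains the proof of Theorem \ref{main}, and Section \ref{s:cor} those of its corollaries. Theorems \ref{star}, \ref{riesz} and \ref{pvar} are proved in Sections \ref{s:star}, \ref{s:riesz} and \ref{s:pvar}.

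\section{Proof of Theorem \ref{main}}\label{s:main}

Since $c_{cA}(t)=c_A(t)/c$, we may take $c=1$. Subsection \ref{s:null} reduces the existence of a slit to a condition at each fixed time. Subsection \ref{s:two} produces a real subsolution when this condition fails, and Subsection \ref{s:hardy} relates the real equation to \eqref{hardy}.

\subsection{Solutions started at the singularity}\label{s:null}

Fix $t\in(0,T]$ and put $\beta_s=U_t-U_{t-s}$. The reverse equation at time $t$ is
\begin{equation}\label{rev}
dZ_s=d\beta_s-\frac2{Z_s}\,ds .
\end{equation}
If $Z_0=z\in\HH$, then $Z_t=f_t(z+U_t)$. The imaginary part $Y=\Im Z$ satisfies $Y'=2Y/|Z|^2$.

\begin{definition}
A null solution at time $t$ is a continuous $Z:[0,\eps]\to\overline\HH$, with $0<\eps\le t$ and $Z_0=0$, which is nonzero and solves \eqref{rev} on $(0,\eps]$. A real null solution is called a collision. The driver is regular at $t$ if there is no collision at time $t$ and at most one point of $\HH$ is swallowed at time $t$.
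\end{definition}

Collisions are the captures of \cite{ZZ}. A collision means that a real solution of \eqref{LDE}, started away from the driver at time $t-\eps$, meets the driver at time $t$. The driver of a slit has no collisions, since the tip of the slit is a prime end distinct from all those present at earlier times; see \cite{Lind,ZZ}.

A null solution which is not real lies in $\HH$ for $s>0$ and extends to $[0,t]$. Such solutions correspond bijectively to the points $z\in\HH$ swallowed at time $t$, through $Z_s=g_{t-s}(z)-U_{t-s}$.

The next proposition is a version of the compactness argument of \cite{STW}, from which we also take the use of the equation for $Z^2$.

\begin{proposition}\label{compact}
Suppose that $U$ has finite variation and is regular at every $t\in(0,T]$. Then $U$ generates a slit, and the convergence statement of Theorem \ref{main}(a) holds.
\end{proposition}

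\begin{proof}
Let $U^n\to U$ uniformly with bounded total variations, let $t_n\to t$, and let $z_n\to0$ in $\HH$. Let $Z^n$ solve the reverse equation for $U^n$ at time $t_n$ with $Z^n_0=z_n$, and extend it to $[0,T]$ by a constant.

Let $\omega$ be a common modulus of continuity of the $U^n$. For $\eta>0$ and $r<s$, put $e=\omega(s-r)+2(s-r)/\eta$. If $|Z^n|\ge\eta$ on $[r,s]$, then $|Z^n_s-Z^n_r|\le e$. Otherwise both $|Z^n_r|$ and $|Z^n_s|$ are at most $\eta+e$. The $Z^n$ are therefore equicontinuous. In particular $Z^n_{t_n}\to0$ if $t=0$.

Suppose $t>0$, and let $Z$ be a subsequential uniform limit. Then $Z_0=0$, the function $\Im Z$ is nondecreasing, and $Z$ solves \eqref{rev} on $\{s\in(0,t):Z_s\ne0\}$. The identity
\[
(Z^n_s)^2-(Z^n_r)^2=2\int_r^sZ^n\,d\beta^n-4(s-r)
\]
and the bound on the variations show that $Z$ vanishes on no subinterval of $[0,t]$. If $r$ is the left endpoint of a component of $\{s\in(0,t):Z_s\neq0\}$, then $Z_{r+\cdot}$ is a null solution at time $t-r$. It is not real, so $\Im Z>0$ on all of $(r,t]$. Hence there is just one component, and $r=0$.

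Thus $Z_t$ is a point of $\HH$ swallowed at time $t$. By regularity it is the only one, and we call it $\gamma_t$. With $\gamma_0=0$, we have proved that
\begin{equation}\label{conv}
f^n_{t_n}(z_n+U^n_{t_n})\longrightarrow\gamma_t .
\end{equation}

Taking $U^n=U$ and $t_n=t$ gives $f_t(iy+U_t)\to\gamma_t$ as $y\to0+$. Given $t_n\to t$, choose $z_n\to0$ so that $f_{t_n}(z_n+U_{t_n})$ is within $1/n$ of $\gamma_{t_n}$. Then \eqref{conv} shows that $\gamma$ is continuous. Since $\gamma_t$ is the unique point of $\HH$ swallowed at time $t>0$, the curve is injective and $H_t=\HH\setminus\gamma[0,t]$. Finally, if the $U^n$ generate slits, the same choice of $z_n$ for $f^n$ gives $\gamma^n_{t_n}\to\gamma_t$ whenever $t_n\to t$. This is uniform convergence.
\end{proof}

\subsection{From two swallowed points to a real subsolution}\label{s:two}

Let $\alpha$ be continuous and nondecreasing, and let $\theta>0$. A \emph{$\theta$-subsolution} for $\alpha$ is a continuous function $F$ on an interval $[0,\eps]$ with $F_0=0$, which on $(0,\eps]$ is positive, is locally of finite variation, and satisfies the inequality of measures
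\begin{equation}\label{sub}
dF\le d\alpha-\frac{2\theta}{F}\,ds .
\end{equation}
The following is the key step of the proof.

\begin{proposition}\label{two}
Suppose that $U$ is dominated by $A$ and is not regular at $t$. Then for every $\theta\in(0,1)$ there is a $\theta$-subsolution for $\alpha_s=A_t-A_{t-s}$.
\end{proposition}

\begin{proof}
We have $|d\beta|\le d\alpha$. If $Z$ is a collision, take $F=|Z|$. Otherwise there are two distinct non-real null solutions $Z_1,Z_2$. In this proof subscripts label the solutions, and $\{j,k\}=\{1,2\}$. For $s>0$ put
\[
a_j=|Z_j|,\quad Y_j=\Im Z_j,\quad \sigma_j=\frac{Y_j}{a_j},\quad N=|Z_1-Z_2|>0,\quad q=\frac{Y_1Y_2}{N^2}.
\]
Equation \eqref{rev} gives
\begin{equation}\label{basic}
da_j\le d\alpha-\frac{2(1-2\sigma_j^2)}{a_j}\,ds,\qquad Y_j'=\frac{2\sigma_j}{a_j},\qquad N'=2N\Re\frac1{Z_1Z_2}.
\end{equation}
It follows that
\begin{equation}\label{Nq}
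|N'|\le\frac{2N}{a_1a_2}\le\frac2{a_1}+\frac2{a_2},\qquad
(\log q)'=2\Big|\frac1{Z_1}-\frac1{\overline{Z_2}}\Big|^2\ge\frac{2\sigma_1^2}{a_1^2},
\end{equation}
where the last inequality comes from the imaginary parts. In particular $q$ is increasing.

\medskip\noindent\emph{Case 1: $q(0+)>0$.} By \eqref{Nq}, $I(s)=\int_0^s\sigma_1^2a_1^{-2}\,dr$ is finite. The function $F=a_1e^{-4I}$ satisfies
\[
dF\le d\alpha-\frac{2e^{-4I}}{a_1}\,ds=d\alpha-\frac{2e^{-8I}}F\,ds .
\]
It suffices to take $\eps$ so small that $e^{-8I(\eps)}\ge\theta$.

\medskip\noindent\emph{Case 2: $q(0+)=0$.} Put
\[
\eta=\frac{1-\theta}{13},\qquad\delta=\frac\eta4,\qquad m=\eta\delta,
\]
and choose $\eps$ so that $\log(\delta^2/q(\eps))\ge3/(\eta m)$. Let
\[
E_j=\{s\in(0,\eps]:Y_j(s)>\delta N(s)\}.
\]
These two sets are disjoint because $q<\delta^2$. We construct from $Z_j$ a function which has the required drift outside $E_j$, and then interpolate slowly between the two functions.

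\smallskip\noindent\emph{Step 1: the two functions.} Define
\[
G_j=(1-2\eta)a_j+\eta N-2Y_j,\qquad F_j=\max(a_j,G_j).
\]
These are continuous and locally of finite variation, so $dF_j=dG_j$ on $\{G_j>a_j\}$ and $dF_j=da_j$ on the complement. Also $|F_1-F_2|\le3N$.

Where $G_j>a_j$ we have $a_j\le N/2$. Hence $a_k\ge N/2$ and $|N'|\le4/a_j$. Since $\sigma_j^2\le\sigma_j$, \eqref{basic} gives on this set
\[
dG_j\le d\alpha+\frac{-2+4\eta+4\sigma_j^2+4\eta-4\sigma_j}{a_j}\,ds\le d\alpha-\frac{2(1-4\eta)}{a_j}\,ds .
\]
Where $G_j\le a_j$ and $s\notin E_j$, we have $2\eta a_j\ge\eta N-2\delta N$. Hence $a_j\ge N/4$ and $\sigma_j\le4\delta=\eta$. Using \eqref{basic} again, we conclude that
\begin{equation}\label{Fj}
dF_j\le d\alpha-\frac{2(1-4\eta)}{a_j}\,ds\ \mbox{ outside }E_j,\qquad
dF_j\le d\alpha+\frac2{a_j}\,ds\ \mbox{ everywhere}.
\end{equation}

\smallskip\noindent\emph{Step 2: the weights.} Consider the pseudometric $\rho(r,s)=\big|\int_r^s|N'|/N\big|$ on $(0,\eps]$. If $r<s$, $r\in E_k$ and $s\in E_j$, then
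\[
\delta N(r)<Y_k(r)\le Y_k(s)=\frac{q(s)N(s)^2}{Y_j(s)}\le\frac{q(\eps)}{\delta}N(s).
\]
Therefore $\rho(r,s)\ge\log(N(s)/N(r))\ge3/(\eta m)$. Set
\[
\lambda_1(s)=m+\min\Big\{1-2m,\ \frac{\eta m}3\,\rho(s,E_1)\Big\},\qquad\lambda_2=1-\lambda_1,
\]
where the distance to the empty set is infinite. The $\lambda_j$ are locally Lipschitz, $\lambda_j\ge m$ everywhere, $\lambda_j=m$ on $E_j$, and $|\lambda_1'|\le\eta m|N'|/(3N)$ almost everywhere.

\smallskip\noindent\emph{Step 3: the subsolution.} Put
\[
F=\lambda_1F_1+\lambda_2F_2,\qquad S=\frac{\lambda_1}{a_1}+\frac{\lambda_2}{a_2}.
\]
By \eqref{Nq}, the variation of the weights contributes at most
\[
|\lambda_1'|\,|F_1-F_2|\le\eta m|N'|\le2\eta S .
\]
On $E_j$, using the second bound of \eqref{Fj} in place of the first adds at most $4m/a_j$ to the drift of $F$. There $a_k\le a_j+N\le2a_j/\delta$ and $\lambda_k\ge1/2$, so
\[
\frac{4m}{a_j}\le\frac{8\eta}{a_k}\le16\eta S .
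\]
Altogether $dF\le d\alpha-2(1-13\eta)S\,ds$. Since $F_j\ge a_j$ and $x\mapsto1/x$ is convex, $S\ge1/F$. This proves \eqref{sub}. Finally $0<F_j\le a_j+\eta N$, so $F>0$ and $F(0+)=0$.
\end{proof}

\subsection{The Hardy inequality}\label{s:hardy}

For $0\le h\in L^2[0,\eps]$ write $\psi(s)=(\int_s^\eps h^2)^{1/2}$. This function is absolutely continuous. We have $-\psi'=h^2/(2\psi)$ almost everywhere on $\{\psi>0\}$, and $h=0$ almost everywhere on $\{\psi=0\}$.

\begin{lemma}\label{dual1}
If there is a $\theta$-subsolution for $\alpha$ on $[0,\eps]$, then $2\sqrt\theta\int_0^\eps h\,ds\le\int_0^\eps\psi\,d\alpha$ for all such $h$.
\end{lemma}

\begin{proof}
Multiply \eqref{sub} by $\psi$ and integrate by parts over $[r,\eps]$. This gives
\[
\psi(r)F_r+\int_r^\eps\psi\,d\alpha\ge\int_{[r,\eps]\cap\{\psi>0\}}\Big(\frac{Fh^2}{2\psi}+\frac{2\theta\psi}F\Big)ds\ge2\sqrt\theta\int_r^\eps h\,ds .
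\]
Now let $r\to0$.
\end{proof}

\begin{corollary}\label{regular}
If $U$ is dominated by $A$ and $c_A(t)>1$, then $U$ is regular at $t$.
\end{corollary}

\begin{proof}
Otherwise Proposition \ref{two} and Lemma \ref{dual1} give $c_A(t)\le\theta^{-1/2}$ for all $\theta<1$.
\end{proof}

\begin{lemma}\label{dual2}
If $c_A(t)<1$, then the driver $A$ has a collision at some time.
\end{lemma}

\begin{proof}
Choose $\eps$ with $C_A(t,\eps)<1$. For $\delta>0$ let $x=x^\delta$ solve $dx=d\alpha-2x^{-1}ds$ with $x_0=\delta$. Suppose that $x$ reaches $0$ at a time $\tau\le\eps$. On $[0,\tau)$ put
\[
\psi(s)=\exp\Big(-\int_0^s\frac{2\,dr}{x_r^2}\Big),\qquad h=\frac{2\psi}x,
\]
and extend both by $0$. Since $d\log x\ge-2x^{-2}ds$, we have $\psi\le x/\delta$. Thus $h$ is bounded and $\psi(\tau-)=0$. As $h^2=-(\psi^2)'$, we get $\psi(s)=(\int_s^\eps h^2)^{1/2}$. Integrating $d(\psi x)=\psi\,d\alpha-2h\,ds$ yields
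\[
2\int_0^\eps h\,ds=\delta+\int_0^\eps\psi\,d\alpha,
\]
which contradicts $C_A(t,\eps)<1$.

So every $x^\delta$ is positive on $[0,\eps]$. As $\delta\downarrow0$ these solutions decrease to a function $x\ge0$, and monotone convergence gives $x_s=\alpha_s-\int_0^s2x_r^{-1}dr$. In particular $x$ is continuous, $x_0=0$, and $x>0$ almost everywhere. If $r$ is the left endpoint of a component of $\{x>0\}$, then $x_{r+\cdot}$ is a collision at time $t-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Corollary \ref{regular} and Proposition \ref{compact}. Part (b) follows from Lemma \ref{dual2}.
\end{proof}

\section{Proofs of Corollaries \ref{liminf} and \ref{brownian}}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{liminf}]
Taking $h=1_{[0,s]}$ in \eqref{hardy} gives $C_A(t,\eps)\ge2\sqrt s/\alpha_s$ for all $s\le\eps$. Hence $c_A(t)\ge2/\ell(t)$.

If $0<l<\ell(t)$, then $\alpha_s\ge l\sqrt s$ on some interval $[0,\eps]$. The function $2\sqrt s$ is a $1$-subsolution for $4\sqrt s$, so Lemma \ref{dual1} gives
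\[
\int_0^\eps\psi\,d\alpha=\int_0^\eps\alpha\,|\psi'|\,ds\ge l\int_0^\eps\psi\,d\sqrt s\ge\frac l2\int_0^\eps h\,ds .
\]
Hence $c_A(t)\le4/\ell(t)$. The next two assertions follow from Theorem \ref{main}, applied for \eqref{C1weak} with $A_t=\Var_{[0,t]}U$.

For the last assertion, let $s_n=1/n!$ for $n\ge3$, and let $T=s_3$. Define a continuous function $w$ on $[0,T]$ as follows: $w(0)=0$, $w(s_n)=s_{n+1}$, $w$ has slope $-4$ on $[2s_{n+1},s_n]$, and $w$ is linear on $[s_{n+1},2s_{n+1}]$. Then $w(2s_{n+1})=4s_n-7s_{n+1}\ge s_n$, so $w$ increases on the latter interval. Put
\[
x=\sqrt w,\qquad\alpha_s=x_s+\int_0^s\frac{2\,dr}{x_r}.
\]
The integral of $2/x$ is at most $2\sqrt{s_n}$ over $[2s_{n+1},s_n]$, and at most $4s_{n+1}/\sqrt{s_n}$ over $[s_{n+1},2s_{n+1}]$. So $\alpha$ is finite and continuous. It is nondecreasing because $\alpha'=(w'+4)/(2x)$, and
\[
\alpha_{s_n}=\alpha_{2s_{n+1}}=(2+o(1))\sqrt{s_n}.
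\]
The driver $A_t=\alpha_T-\alpha_{T-t}$ therefore has $\ell(T)\le2$, and $\ell(t)=0$ for $t<T$. It does not generate a slit, since $x$ is a collision at time $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{brownian}]
Fix $c>0$. The distance from the driver $cM$ to a real solution of \eqref{LDE} on its right satisfies $dx=2x^{-1}dt-c\,dM$. Solutions on the left never meet a nondecreasing driver.

Let $\tau_u=\inf\{t:M_t>u\}$. This is a subordinator with no drift and with L\'evy measure $\nu(dv)=(2\pi)^{-1/2}v^{-3/2}dv$. Until it reaches $0$, the process $X_u=x_{\tau_u}$ satisfies
\[
X_u^2=x_0^2+4\tau_u-2c\int_0^uX_r\,dr .
\]
So $\log X$ has drift $-c/X$ and, by the scaling of $\nu$, jumps by $\frac12\log(1+4v)$ at rate $\nu(dv)/X$. In the clock $\int du/X_u$, which is Lamperti's time change \cite{Lamperti}, $\log(X/x_0)$ becomes a L\'evy process $\xi$ with
\[
\mathbb E\,\xi_1=-c+\frac1{2\sqrt{2\pi}}\int_0^\infty\frac{\log(1+4v)}{v^{3/2}}\,dv=\sqrt{2\pi}-c .
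\]
The process $X$ reaches $0$ at the time $x_0\int_0^\infty e^{\xi_r}dr$. By the law of large numbers, this is almost surely finite if $c>\sqrt{2\pi}$ and infinite if $c<\sqrt{2\pi}$.

Let $c>\sqrt{2\pi}$. By scaling, the probability that $x$ reaches $0$ before time $T$ tends to $1$ as $x_0\to0$. So $cM$ almost surely has a collision, and $c\ge c_*(M)$ by Theorem \ref{main}(a).

Let $c<\sqrt{2\pi}$. By the strong Markov property, almost surely no solution started from a value $1/n$ at a time $\tau_u$, with $u$ rational, reaches $0$. During a collision $M$ is not constant, so the time interval of the collision contains such a $\tau_u$ in its interior. Since solutions do not cross, there is no collision. Lemma \ref{dual2} gives $c\le c_*(M)$. We conclude by letting $c$ range over the positive rationals.
\end{proof}

\section{Proof of Theorem \ref{star}}\label{s:star}

Adding a constant to the driver only translates the chain, so we ignore the normalization $U_0=0$. Put $u_n=\frac{31}{36}(-\frac12)^n$. For $n=0,1,\dots$ in turn, $U$ stays at $u_n$ for time $4^{-n}/4$ (the $n$th \emph{pause}), and then moves linearly to $u_{n+1}$ in time $\delta_n\in(0,4^{-n}/4]$ (the $n$th \emph{ramp}). The $\delta_n$ will be chosen below. Let $T$ be the total time and set $U_T=0$. Then $U$ is absolutely continuous.

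Every multiple of $U$ is Lipschitz on $[0,t]$ for $t<T$. It is therefore regular at such $t$, by Corollaries \ref{liminf} and \ref{regular}. It also has no collision at $T$. Indeed, a real solution of \eqref{LDE} to the right of the driver is increasing, so it can tend to $0$ only if the driver is negative just before $T$. The left side is symmetric.

\subsection{Large multiples generate slits}

Let $c\ge12$, $V=cU$ and $R=31c/36\ge10$. By Proposition \ref{compact}, it suffices to show that at most one point of $\HH$ is swallowed at time $T$.

Let $z$ be such a point and write, in forward time, $W_t=g_t(z)-V_t$. The number $\Re g_t(z)$ lies between the minimum and the maximum of $V$ on $[t,T]$, since otherwise it would move away from this range. Also $\Im W_t\le2\sqrt{T-t}$.

Fix $n$ and put $m=2^{-n}$. By symmetry, suppose that the $n$th ramp goes up, from $-Rm$ to $Rm/2$. Its slope is $v\ge6R/m$. Use the superscripts $-$ and $+$ for values at its beginning and end. The preceding remarks give
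\[
|W^-|\le2Rm,\qquad\Re W^+\le0,\qquad\Re g^+\ge-Rm/4 .
\]
During the ramp $\dot W=2/W-v$, so $\Phi(W_t)+V_t$ is constant, where
\[
\Phi(w)=w+\frac2v\log(vw-2),\qquad w\in\HH .
\]
Taking real parts and using $\log(1+x)\le\sqrt x$, we find
\[
\Re g^+-\Re g^-=\frac2v\log\frac{|vW^--2|}{|vW^+-2|}\le\frac2v\log(1+vRm)\le m .
\]
Hence $\Re W^-\ge Rm/2$. During a pause, $(\Re W)^2$ has derivative at most $4$. So $\Re W\ge Rm/3$ throughout the $n$th pause. The same statement for $n+1$, with the direction reversed, gives $\Re W^+\le-Rm/6$.

Suppose now that two points are swallowed at time $T$. Let $W,\widetilde W$ be their trajectories and $N=|W-\widetilde W|$. Since $|\dot N|/N\le2/|W\widetilde W|$, the $n$th pause multiplies $N$ by at least $\exp(-9/(2R^2))\ge0.95$. During the $n$th ramp, $\Phi(W)-\Phi(\widetilde W)$ is constant. At each end of the ramp, both points lie in one of the convex sets $\{w\in\HH:\pm\Re w\ge Rm/6\}$, on which
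\[
|\Phi'(w)-1|=\frac2{|vw-2|}\le\frac2{R^2-2}\le\frac1{49}.
\]
So the ramp multiplies $N$ by at least $48/50$. At the beginning of the $n$th ramp we thus have $(0.9)^{n+1}N_0\le N\le4R\,2^{-n}$, which is impossible for large $n$.

\subsection{The driver $U$ generates no trace}

At the beginning of the $n$th pause, use the coordinate $w_n=(-2)^n(u_n-g_t(z))$. If $\Re w_n>0$ and the ramp took no time, the next coordinate would be
\[
\Theta(w_n)=\frac{31}{12}-2\sqrt{w_n^2+1}.
\]
We have $\Theta(5/12)=5/12$ and $\Theta'(5/12)=-10/13$. So $\Theta$ maps a small open disc $\Delta$ about $5/12$ into itself, and it sends non-real points of $\Delta$ to non-real points.

Choose a closed disc $D\subset\HH$ whose coordinates $w_0$ lie in $\Delta$. During a time $\delta$, the flow \eqref{LDE} moves a given compact subset of $\HH$ by $O(\delta)$, whatever the driver. We can therefore choose $\delta_0,\delta_1,\dots$ successively so small that no point of $D$ is swallowed before $T$, and all coordinates $w_n$ of its points lie in $\Delta$. Then the whole of $D$ is swallowed at time $T$.

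Suppose that $U$ generates a trace $\gamma$. By Proposition \ref{compact} it is a slit on each $[0,t]$ with $t<T$. If $\gamma_T\notin\R\cup\gamma[0,T)$, then $\gamma$ is a slit and only one point is swallowed at time $T$, a contradiction. Otherwise $\gamma_T\in\R\cup\gamma[0,s)$ for some $s\in(0,T)$. The map $f_s$ is continuous on $\overline\HH$ and $f_s(U_s)=\gamma_s\ne\gamma_T$. So, as $t\uparrow T$, the points $g_s(\gamma_t)$ accumulate at a real point $x\ne U_s$. The set of points swallowed by time $T$, for the flow started at time $s$, is closed. Hence it contains $x$. This gives a collision, which we have excluded. \qed

\section{Proof of Theorem \ref{riesz}}\label{s:riesz}

We recall without proof the following results of McMillan, Makarov and Pommerenke; see \cite[Chapter VI]{GM} or \cite[Chapter 6]{Pom}. Boundary values are nontangential limits.

\begin{theorem}\label{MMP}
Let $f$ be univalent in $\HH$, and let $G\subset\R$ be the set where $f'$ has a finite nonzero nontangential limit.
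\begin{enumerate}
\item[(i)] The set $f(G)$ lies in a countable union of rectifiable curves, and a Borel set $E\subset G$ has measure zero if and only if $f(E)$ has zero length.
\item[(ii)] Some subset of full measure in $\R\setminus G$ has an image of zero length.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{riesz}]
Let $Z_s(z)$ solve \eqref{rev} at time $T$ with $Z_0=z\in\HH$. Then $Z_T=\hat f$ and $\hat f'=\exp\int_0^T2Z_s^{-2}ds$. Since $d\log Z=Z^{-1}d\beta-2Z^{-2}ds$, we obtain
\begin{equation}\label{logder}
\frac{\hat f(z)\hat f'(z)}z=\exp\int_0^T\frac{d\beta_s}{Z_s(z)} .
\end{equation}
Formulas of this kind are used near the tip in \cite{FS,STW}. Our observation concerns the exponent as a function of $z$.

Let $d\beta=d\beta^+-d\beta^-$ be the Jordan decomposition, with total masses $b^\pm$, and put
\[
P^\pm(z)=\int_0^T\frac{d\beta_s^\pm}{Z_s(z)}.
\]
Each $Z_s$ maps $\HH$ holomorphically into $\HH$, so $P^\pm$ is holomorphic and $\Im P^\pm\le0$. Moreover $Z_s(iy)=iy+O(1)$ as $y\to\infty$, uniformly in $s$, so $iyP^\pm(iy)\to b^\pm$. By the Nevanlinna representation theorem,
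\[
P^\pm(z)=\int_\R\frac{d\mu^\pm(x)}{z-x}
\]
for positive measures $\mu^\pm$ of mass $b^\pm$. As $b^++b^-=\Var_{[0,T]}U$, \eqref{logder} gives \eqref{cauchy} with $\mu=\mu^+-\mu^-$.

The functions $P^+$, $P^-$ and $\hat f$ take values in half-planes. By the theorems of Fatou and Riesz they have finite nontangential limits almost everywhere, and those of $\hat f$ are almost everywhere nonzero. By \eqref{cauchy}, $\hat f'$ has a finite nonzero nontangential limit almost everywhere. Harmonic measure is the image under $\hat f$ of a Poisson measure on $\R$, so Theorem \ref{MMP}(i) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{pvar}}\label{s:pvar}

For $f$ holomorphic in $\HH$, let $O_n(f)$ be the set of $x\in\R$ for which the truncated cone
\[
\{z:|\Re z-x|<10^4\Im z,\ \Im z<1/n\}
\]
contains points $z,z'$ with $|f'(z)|>2|f'(z')|$. This set is open, and each of its compact subsets lies in $O_n(\tilde f)$ for all $\tilde f$ near $f$ in the locally uniform topology. By Theorem \ref{MMP}(ii), it suffices to find a driver of the required regularity for which $\bigcap_nO_n(f_T)$ has positive measure. We obtain it as a limit of step functions.

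\subsection{Refining a jump}

A \emph{staircase} is a list $(u_0,\tau_0),\dots,(u_m,\tau_m)$ with $\tau_i\ge0$. It represents the driver which pauses for time $\tau_i$ at $u_i$ and then jumps to $u_{i+1}$. Its final Loewner map is
\[
f=\varphi_0\circ\dots\circ\varphi_m,\qquad\varphi_i(z)=u_i+\sqrt{(z-u_i)^2-4\tau_i},
\]
with the branch for which $\varphi_i(z)\sim z$ at infinity. For real $x$ put $x_m=x$ and $x_{i-1}=\varphi_i(x_i)$. We say that $x$ is \emph{caught by the jump $j$} if
\[
|x_i-u_i|>2\sqrt{\tau_i}\ \mbox{ for all $i>j$ with $\tau_i>0$},\qquad\mbox{and}\qquad u_j<x_j<u_{j+1}.
\]
The caught points form a bounded open set.

Suppose that the jump $j$ goes up, from $a$ to $b$. Given $N\ge2$, put $\delta=(b-a)/N$, $h=\delta/10$ and $v_k=a+k\delta$. To \emph{refine} the jump is to insert at its place the pauses
\[
(v_k,h^2/4),\ (v_k-2h,0),\qquad k=0,\dots,N-1 .
\]
The inserted time is $O(1/N)$, so the new map $\tilde f$ tends to $f$ locally uniformly as $N\to\infty$. Points caught by a later jump are still caught by that jump.

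\begin{lemma}\label{refine}
\begin{enumerate}
\item[(i)] With finitely many exceptions, each caught point is still caught after the refinement, for all large $N$.
\item[(ii)] Given $n$, each point caught by the jump $j$ lies in $O_n(\tilde f)$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi_k(z)=v_k+\sqrt{(z-v_k)^2-h^2}$ for the inserted maps.

(i) We may assume that $x$ is caught by the jump $j$ or by an earlier one, and we discard the points with $x_j\in\{a,b\}$. If $x_j\notin[a,b]$, the inserted maps move $x_j$ along the real line by $O(1/N)$. Then $x$ remains caught, because the conditions are open.

Let $x_j\in(a,b)$, and follow its orbit backwards through the inserted pauses. Suppose that it arrives at the jump from $v_k-2h$ to $v_{k+1}$ at a position $y\in(a,v_{k+1})$, as it does for $k=N-1$. If $y>v_k-2h$, it is caught. Otherwise $|y-v_k|>h$ and $y<\chi_k(y)<v_k$, so the same situation occurs for $k-1$. The point is caught at $k=0$ at the latest.

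(ii) Let $G_k$ be the inverse of $\chi_{k+1}\circ\dots\circ\chi_{N-1}$. It is given by the forward flow \eqref{LDE}, which moves the half-plane $\{\Re z\le v_k\}$ to the left. On this half-plane,
\[
|\log G_k'|\le\sum_{i\ge1}\frac{h^2}{2i^2\delta^2}=\frac{\pi^2}{1200},\qquad\mbox{so}\qquad|G_k'-1|\le\frac1{100}.
\]
The real points $\xi_k=G_k(v_k)$ satisfy $\xi_{k-1}=G_k(v_k-\sqrt{\delta^2+h^2})$, so $0<\xi_k-\xi_{k-1}\le2\delta$. Also $\xi_0\le a$ and $\xi_{N-1}=b-\delta$. Hence $|x_j-\xi_k|\le2\delta$ for some $k$. For $\rho\in\{1,1/100\}$, the point $z_\rho=G_k(v_k+i\rho h)$ lies within $\rho h/100$ of $\xi_k+i\rho h$.

Now write $\tilde f=P\circ\chi_k\circ G_k^{-1}\circ Q$, where $P$ is univalent in $\HH$ and $Q=\varphi_{j+1}\circ\dots\circ\varphi_m$. The map $Q$ does not depend on $N$, and it is analytic near $x$ with $Q(x)=x_j$ and $Q'(x)>0$. So for large $N$ both points $Q^{-1}(z_\rho)$ lie in the truncated cone at $x$. We have
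\[
\chi_k(v_k+i\rho h)=v_k+ih\sqrt{1+\rho^2},\qquad|\chi_k'(v_k+i\rho h)|=\frac\rho{\sqrt{1+\rho^2}}.
\]
By Koebe's estimate $|P''/P'|\le3/\Im z$, the values of $|P'|$ at these two image points differ by a factor of at most $2^{3/2}$. Consequently
\[
\frac{|\tilde f'(Q^{-1}(z_1))|}{|\tilde f'(Q^{-1}(z_{1/100}))|}\ge2^{-3/2}\cdot\frac{100}{\sqrt2}\cdot\frac{99}{101}\,(1+o(1))>2 . \qedhere
\]
\end{proof}

We need a second operation, \emph{subdivision}. Split every jump into $N$ equal jumps separated by pauses of length zero, and then give all pauses of length zero a length $\tau>0$. For fixed $N$, the new map tends to the old one as $\tau\to0$. Each caught point remains caught for all small $\tau$, except possibly the finitely many whose orbit meets a pause of length zero exactly at its level.

\subsection{Passing to the limit}

Represent the completed graph of a staircase by a piecewise linear path $(t(r),u(r))$, $0\le r\le1$, in which each pause and each nontrivial jump occupies an interval of parameters. In either operation, divide the parameter interval of a jump into $N$ equal parts, one for each inserted block. Then $t$ changes by at most the inserted time. The function $u$ changes by a function $w$ with $\|w\|_\infty=O(1/N)$ and with $\Var w$ bounded in $N$. For each $p>1$, therefore,
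\begin{equation}\label{interp}
\|w\|_{p\text{-var}}^p\le(2\|w\|_\infty)^{p-1}\Var w\longrightarrow0\qquad(N\to\infty).
\end{equation}

Start from the staircase $(0,0),(1,0)$, whose caught set is the interval $(0,1)$. Take a compact $C_0\subset(0,1)$ of measure greater than $1/2$. At stage $n\ge1$, refine each upward jump present at the beginning of the stage, from the earliest to the latest, and then subdivide. With this order, a point caught by one of these jumps remains caught by it until that jump is refined. Denote the resulting map and path by $f^{(n)}$ and $(t^{(n)},u^{(n)})$.

By Lemma \ref{refine} and dominated convergence, the conclusions (i) and (ii) fail only on a set whose measure tends to $0$ as $N\to\infty$. Using also the stability of compact subsets of $O_n$ and \eqref{interp}, we can choose the parameters of the finitely many operations of stage $n$, one after another, so that the following hold.
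\begin{itemize}
\item There is a compact $C_n\subset C_{n-1}\cap O_n(f^{(n)})$ of measure greater than $1/2$, all of whose points are caught. We then fix a closed neighborhood $\mathcal N_n$ of $f^{(n)}$ such that $C_n\subset O_n(f)$ for all $f\in\mathcal N_n$.
\item The map $f^{(n)}$ lies in the interior of $\mathcal N_k$ for $1\le k<n$.
\item The inserted time, the uniform norm of $u^{(n)}-u^{(n-1)}$, and its $(1+1/n)$-variation norm are at most $2^{-n}$.
\item Each jump occupies a parameter interval of length at most $2^{-n}$.
\end{itemize}

The paths converge uniformly to a path $(t,u)$. Since the $p$-variation norm is nonincreasing in $p$, the function $u$ has finite $p$-variation for every $p>1$. Every parameter interval overlaps, at some stage, a pause of positive length, and later stages do not change the increments of $t^{(n)}$ within such a pause. So $t$ is strictly increasing. Hence $U=u\circ t^{-1}$ is a continuous driver on $[0,T]$, where $T=t(1)$, and it has finite $p$-variation for every $p>1$.

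The step drivers converge uniformly to $U$ on their common domains, and their total times converge to $T$. Therefore $f^{(n)}\to f_T$ locally uniformly, and $f_T\in\mathcal N_n$ for all $n$. It follows that $\bigcap_nO_n(f_T)$ contains $\bigcap_nC_n$, which has measure at least $1/2$. \qed

\end{document}
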